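# Reconstructing link complements and their toral decompositions from entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** A three-dimensional TQFT assigns a multipartite state to a link complement, and the JSJ decomposition expresses this state as a network of simpler operators. We solve the inverse problem: we classify when two links in $S^3$ have the same entanglement in every gauge theory with finite gauge group. For non-split links with at least three components, entanglement determines the JSJ tree, the position of each boundary torus, the hyperbolic pieces and the Seifert base orbifolds. If there is a hyperbolic piece, it determines the complement up to homeomorphism and one explicit move, which does not change the entanglement in any unitary TQFT. For a hyperbolic link, the purity of a single bipartition already determines the complement. We also show that the entropy between two sublinks vanishes for all finite gauge groups only if the sublinks are split. The proofs combine replica manifolds with profinite rigidity theorems for three-manifold groups.

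## 1 Introduction

The path integral of a topological quantum field theory (TQFT) on the complement of an $n$-component link prepares a state of $n$ parties, one for each boundary torus [2–4]. Several classes of links are known to have characteristic entanglement. Split links give product states, while torus links and fibered links with periodic monodromy give GHZ-like states [5, 6].

Angelinos [1] placed such results in a common framework. Cutting the complement along its JSJ tori writes the state as a network with one operator for each Seifert-fibered or hyperbolic piece. He showed that a single outermost Seifert-fibered piece forces a GHZ-like state, and found different behaviour for Hopf chains and their Whitehead doubles. On this evidence he proposed the JSJ decomposition as an organizing principle for entanglement.

These results lead from topology to entanglement. The purpose of this paper is to prove the converse and to determine exactly what is lost on the way. We let the theory range over the untwisted Dijkgraaf–Witten theories [11] of all finite groups, and keep each normalized state only up to local unitaries.

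The main result is Theorem 4.1, which classifies non-split links with at least three components by this data. Entanglement determines the whole JSJ tree. When the tree has a hyperbolic vertex, the answer is geometric:

$$\boxed{\text{same entanglement for all finite gauge groups}\iff\text{homeomorphic complements, up to flips.}}$$

A *flip* reflects a branch attached to a Seifert-fibered piece that meets the boundary. For example, it turns a granny knot tied in one component into a square knot. Flips preserve entanglement in every unitary TQFT. For these links, finite gauge theories therefore see all the entanglement information that any unitary TQFT sees, apart from overall complex conjugation.

Three further results concern a single bipartition. Vanishing entropy characterizes split links (Theorem 2.2). This is the finite gauge group version of a conjecture made for $SU(2)$ by Chun and Bao [7], and also raised in [5]. One purity determines a hyperbolic complement (Theorem 5.1). Two-component links are classified by the doubles of their complements (Theorem 5.2).

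The method starts from the replica trick, used for link states in [4, 8, 9]. Replica invariants have also been used to extract partition functions from ground states [10]. It is known that finite gauge theories see the profinite completion of the fundamental group [12]. We rely on the work of Wilton and Zalesskii [14, 15], Hempel [16], Wilkes [17, 18] and Xu [19, 20] on what this completion determines.

Those theorems cannot be applied directly to the link complement, because local unitaries erase all boundary labels. Entanglement supplies only ratios of partition functions of closed manifolds, and nothing marks where the copies of the complement lie inside them. The new steps are to remove the normalization, to design a replica in which one copy can be located, and to identify the remaining ambiguity as the flips.

The paper is organized as follows. Section 2 introduces replica manifolds, states the results we quote and treats split links. Section 3 describes the JSJ decomposition of a replica and defines flips. Section 4 proves the classification and gives examples. Section 5 treats bipartite entanglement. Two technical arguments are given in the appendices.

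## List of Symbols

| Symbol | Meaning |
|---|---|
| $M$, $\overline M$ | A link complement in $S^3$ and its orientation reverse |
| $T_1,\dots,T_n$ | The numbered boundary tori of $M$ |
| $\psi(M)$, $\rho_A$ | The normalized state and its reduction to the tori in $A$ |
| $DM$, $M_\sigma$ | The double of $M$ and a general replica manifold |
| $\widehat\pi(N)$ | The profinite completion of $\pi_1N$ |
| $J(N)$ | The JSJ graph of $N$ |
| $\tau$, $\tau_0$, $m_i$ | The JSJ tree of $M$, its core and its mirrors |

## 2 TQFT and replica manifolds

### 2.1 Link-complement states in finite gauge theory

By a unitary TQFT we mean the Reshetikhin–Turaev theory $\mathcal Z$ of a unitary modular tensor category. We write $\psi(M)=\mathcal Z(M)/\|\mathcal Z(M)\|$. Two complements have the *same entanglement* in this theory if

$$\psi(M')=(U_1\otimes\cdots\otimes U_n)\,\psi(M)$$

for some unitaries $U_i$.

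For a finite group $G$, the torus Hilbert space of the gauge theory $\mathcal Z_G$ has an orthonormal basis labelled by conjugacy classes $x$ of homomorphisms $\pi_1T\to G$. Let $C(x)$ be the centralizer of the image. For a connected manifold $N$ with torus boundaries $T_i$,

$$\langle x_1,\dots,x_n|\mathcal Z_G(N)\rangle=\frac{\prod_i|C(x_i)|^{1/2}}{|G|}\;\#\{\varphi:\pi_1N\to G\ :\ \varphi|_{T_i}\in x_i\text{ for all }i\}.\tag{2.1}$$

These amplitudes are real. For closed $N$ they reduce to $\mathcal Z_G(N)=|\mathrm{Hom}(\pi_1N,G)|/|G|$.

Let $\sigma=(\sigma_1,\dots,\sigma_n)$ be permutations of $k$ letters. Take $k$ copies of $M$ and $k$ copies of $\overline M$. Glue $T_i$ in the $j$-th copy of $M$ to $T_i$ in the $\sigma_i(j)$-th copy of $\overline M$ by the identity. We use only patterns for which the resulting *replica* $M_\sigma$ is connected. For $k=1$ it is the double $DM$.

Contracting copies of $\psi(M)$ and its adjoint in the same pattern gives the local-unitary invariant

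$$\mathcal I_\sigma(M)=\frac{\mathcal Z(M_\sigma)}{\mathcal Z(DM)^k}.\tag{2.2}$$

Let $A$ be a nonempty proper subset of the components. If $\sigma_i$ is a fixed $k$-cycle for $i\in A$ and the identity otherwise, we call the replica $M_{A,k}$. Its invariant is $\operatorname{tr}\rho_A^k$.

For a non-split link with $n\ge2$, the complement is irreducible with incompressible boundary. All its replicas are then irreducible and aspherical.

### 2.2 Profinite completions

We use the notion of a congruent isomorphism from [19]. A *congruence* between two manifolds with JSJ decompositions consists of the following data:

- an isomorphism of their JSJ graphs that respects geometric types and the numbering of any boundary tori;
- isomorphisms $\Phi_X:\widehat\pi(X)\to\widehat\pi(X')$ for corresponding pieces;
- isomorphisms $\Phi_T:H_1(T)\otimes\widehat{\mathbb Z}\to H_1(T')\otimes\widehat{\mathbb Z}$ for corresponding JSJ and boundary tori.

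Whenever $T\subset\partial X$, the restriction of $\Phi_X$ must equal $\Phi_T$ up to conjugation.

A congruence permutes the labels $x$ on each torus and identifies the amplitudes (2.1) of corresponding pieces. These permutations cancel on the internal edges of the JSJ network. Thus

$$\text{congruent manifolds have the same }\mathcal Z_G,\text{ up to a permutation of the basis on each boundary torus.}\tag{2.3}$$

We quote four results.

**(P1)** Finitely generated groups with the same finite quotients have isomorphic profinite completions [13]. This applies if the groups have equally many homomorphisms to every finite group, since induction on $|G|$ then gives equally many surjections.

**(P2)** Suppose two closed orientable three-manifolds have isomorphic $\widehat\pi$. Then they have equally many $S^1\times S^2$ summands, and their irreducible summands can be paired so that paired summands have isomorphic $\widehat\pi$ [14, Theorem A].

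**(P3)** For closed, orientable, irreducible three-manifolds other than Sol manifolds, an isomorphism of $\widehat\pi$ induces a congruence [14, Theorem B], in the form given in [19, Theorem 5.5].

**(P4)** For cusped hyperbolic three-manifolds $X,X'$, every isomorphism $\widehat\pi(X)\to\widehat\pi(X')$ is induced by an isometry, up to an inner automorphism [20]; see also [21, Theorem 2.9].

The sources of (P4) are recent preprints. We use it only to identify hyperbolic pieces and to produce homeomorphisms. Theorem 2.2 and the equivalence of (a) and (b) in Theorem 4.1 are independent of it.

The first step is to remove the denominator of (2.2).

**Lemma 2.1.** *Let $M,M'$ be complements of non-split links with at least two components. Let $\sigma,\sigma'$ be patterns on $k\ge2$ letters. If $\mathcal I_\sigma(M)=\mathcal I_{\sigma'}(M')$ for every finite gauge group, then*

$$\widehat\pi(DM)\cong\widehat\pi(DM'),\qquad\widehat\pi(M_\sigma)\cong\widehat\pi(M'_{\sigma'}).$$

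*Proof.* Clear denominators. The powers of $|G|$ cancel, and products of homomorphism counts are counts for connected sums. By (P1), the manifolds

$$M_\sigma\,\#\,(\#^kDM')\qquad\text{and}\qquad M'_{\sigma'}\,\#\,(\#^kDM)$$

have isomorphic $\widehat\pi$. Pair their summands by (P2). Since $k\ge2$, some copy of $DM'$ is paired with a copy of $DM$, which gives the first isomorphism. Cancelling $k$ equal terms from the two lists of profinite groups gives the second. ∎

### 2.3 Split links

**Theorem 2.2.** *The entanglement entropy between complementary sublinks $A$ and $A^c$ vanishes for every finite gauge group if and only if a sphere separates $A$ from $A^c$.*

*Proof.* The complement is a connected sum of the complements of the maximal non-split sublinks. By (2.1), its state is the tensor product of their states. If a sphere separates $A$ from $A^c$, each factor lies on one side and the entropy vanishes.

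Otherwise some factor $N$ meets both sides. Zero entropy would give $\operatorname{tr}\rho_A^2=1$ for this factor, that is,

$$|G|\cdot|\mathrm{Hom}(\pi_1N_{A,2},G)|=|\mathrm{Hom}(\pi_1DN,G)|^2\qquad\text{for all }G.$$

By (P1), the manifolds $N_{A,2}\#(S^1\times S^2)$ and $DN\#DN$ would have isomorphic $\widehat\pi$. This contradicts (P2). ∎

Entanglement therefore recovers the partition into non-split sublinks, and the classification reduces to these factors. A split knot contributes a one-party pure state and cannot be identified.

From now on links are non-split and $n\ge2$. The Hopf link is the only one whose double has abelian fundamental group. Since three-manifold groups are residually finite, Lemma 2.1 shows that its purity distinguishes it from all the others. We exclude it below.

## 3 The JSJ decomposition of replica manifolds

### 3.1 Mirrors and blocks

The JSJ graph of $M$ is a tree $\tau$. Each piece is hyperbolic, or is Seifert-fibered over a planar orbifold of negative Euler characteristic [22]. A Seifert-fibered piece is *outer* if it contains some $T_i$.

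Give the edges of $\tau$ length one, and assign to each $T_i$ a point $m_i$, its *mirror*. If $T_i$ lies in an outer piece, $m_i$ is the vertex of that piece. If $T_i$ lies in a hyperbolic piece, attach a new segment of length $\tfrac12$ at that vertex and let $m_i$ be its free end.

Components with the same mirror form a *block*. We write $r$ for the number of blocks. The *core* $\tau_0$ is the smallest subtree containing all the mirrors.

In a replica, a gluing torus between hyperbolic pieces becomes a JSJ torus. A gluing torus between outer pieces does not, because the fibers match and the pieces merge. All copies of the original JSJ tori remain JSJ tori. Hence $J(M_\sigma)$ is obtained from $2k$ copies of $\tau$ by identifying the points $m_i$ in any two copies glued along $T_i$. All Seifert-fibered pieces of a replica have orientable hyperbolic base, and (P3) applies.

The copies of $\tau_0$ consist of exactly the edges that lie on cycles. Indeed, an edge outside the core cuts off a subtree with no mirror. An edge in the core separates some $m_i$ from some $m_j$. Following the gluings along $T_i$ and $T_j$ alternately gives a closed path that crosses this edge once.

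### 3.2 Flips

Let $Y$ be an outer piece, and orient its fiber $h$. A *branch* of $Y$ is either a component of $M\setminus Y$ containing no $T_i$, or a solid torus around an exceptional fiber. We regard it as a pair $(K,h)$, where $K$ is oriented and $h$ is an oriented curve on $\partial K$.

A *flip* replaces $(K,h)$ by $(\overline K,h)$, glued so that $h$ is again the oriented fiber. The gluing is unique up to Dehn twists along $h$. These twists can be moved along a vertical annulus to a torus $T_i\subset Y$, so the result is well defined up to homeomorphism. On an exceptional fiber, a flip changes the Seifert invariant $q/p$ to $-q/p$.

**Proposition 3.1.** *Flips preserve entanglement in every unitary TQFT.*

*Proof.* Removing the solid-torus branches from $Y$ leaves a product $F\times S^1$. On each of its boundary tori, let $e_a$ be the orthonormal basis in which the Wilson line $W_b(h)$ has eigenvalue $S_{ba}/S_{\mathbb 1a}$. The Frobenius algebra description in [1] gives

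$$\mathcal Z(F\times S^1)=\sum_aS_{\mathbb 1a}^{\chi(F)}\,e_a\otimes\cdots\otimes e_a .$$

Consequently

$$\mathcal Z(M)=\sum_ac_a(K,h)\,e_a\otimes\xi_a .\tag{3.1}$$

Here $e_a$ lives on one torus $T_i\subset Y$, and $c_a(K,h)$ is the component of $\mathcal Z(K)$ in the $a$-th eigenspace. The vector $\xi_a$ does not depend on $K$.

The coefficients satisfy

$$\sum_a|c_a(K,h)|^2\,\frac{S_{ba}}{S_{\mathbb 1a}}=\langle\mathcal Z(K)|W_b(h)|\mathcal Z(K)\rangle .$$

The right side is the partition function of $K\cup\overline K$ with a $b$-line along $h$ in the middle torus. It is therefore the same for $(K,h)$ and $(\overline K,h)$. Since $S$ is invertible, a flip preserves every $|c_a|$. It multiplies the terms of (3.1) by phases, which is a diagonal unitary on $T_i$. ∎

## 4 Reconstruction of the complement

### 4.1 The classification

**Theorem 4.1.** *Let $M,M'$ be complements of non-split links in $S^3$ with $n\ge3$ numbered components. The following are equivalent.*

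*(a) They have the same entanglement for every finite gauge group.*

*(b) After some flips, $M$ is congruent to $M'$.*

*If $M$ has a hyperbolic JSJ piece, these are also equivalent to each of the following.*

*(c) After some flips, $M$ is homeomorphic to $M'$, preserving the numbering but possibly reversing orientation.*

*(d) In every unitary TQFT, $\psi(M')$ is related by local unitaries to $\psi(M)$ or to its complex conjugate.*

Condition (b), together with (P4) and Lemma A.1, gives the converse to the network construction of [1].

**Corollary 4.2.** *For such links, entanglement in finite gauge theories determines the JSJ tree and the piece containing each $T_i$. It also determines the isometry class of each hyperbolic piece and the base orbifold of each Seifert-fibered piece.*

We first dispose of the shorter implications. Proposition 3.1 and (2.3) show that (b) implies (a). Lemma A.3 shows that (b) implies (c) when there is a hyperbolic piece.

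An orientation-preserving homeomorphism changes the state by mapping class group unitaries on the boundary tori. Reversing orientation conjugates it. So (c) implies (d), again by Proposition 3.1. Finally, (d) implies (a) because the amplitudes (2.1) are real.

It remains to deduce (b) from (a). Assume (a). By Lemma 2.1 and (P3), the replicas $M_\sigma$ and $M'_\sigma$ are congruent for every $\sigma$, including the double. Write $f$ for the resulting isometry of JSJ graphs.

### 4.2 Locating one copy of the complement

**Lemma 4.3.** *The blocks of $M$ and $M'$ coincide. Moreover, for a suitable $\sigma$, the isometry $f$ carries a copy of $\tau_0$ onto a copy of $\tau_0'$, with $f(m_i)=m_i'$ for all $i$.*

*Proof.* The graph $J(DM)$ is a tree exactly when $r=1$. In that case $r'=1$ as well. The tree consists of two copies of $\tau$ joined at the mirror, so the mirror is its center and is preserved by $f$. The double is then the required replica.

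Suppose $r,r'\ge2$. Every Seifert-fibered piece of a replica now has boundary. By Lemma A.1, $f$ preserves the Euler characteristics of the base orbifolds.

Consider $M_{A,k}$. If $A$ is a union of blocks, outer pieces merge only in pairs. If $A$ divides a block, all $2k$ copies of the corresponding outer piece merge. The base of the merged piece has Euler characteristic $2k\chi$ with $\chi<0$. Thus $A$ is a union of blocks exactly when these Euler characteristics stay bounded as $k\to\infty$. It follows that the blocks of $M$ and $M'$ coincide.

If $r=2$, some block has at least two elements, since $n\ge3$. Let $A$ be one element of this block, and take $k$ large. Exactly one vertex of $J(M_{A,k})$ has very negative Euler characteristic, so $f$ preserves it. The cycles form $k$ loops through this vertex. Each loop consists of two copies of the segment $\tau_0$, with the other mirror at its midpoint. The isometry takes half-loops to half-loops, as required.

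If $r\ge3$, number the blocks and use the replica that computes

$$\langle\psi|\,\rho_1^{\,t}\otimes\rho_2^{\,t^2}\otimes\cdots\otimes\rho_r^{\,t^r}\,|\psi\rangle ,\tag{4.1}$$

where $\rho_I$ is the reduced density matrix of block $I$ and $t$ is a large integer. Appendix B proves that this replica has the required property. ∎

### 4.3 Recovering the outer pieces

Fix the replica from Lemma 4.3. Orient $M_\sigma$ and $M'_\sigma$ so that the two distinguished copies are $M$ and $M'$.

At a vertex of the core that is not a mirror, $f$ also matches the subtrees hanging from it. The congruence of replicas therefore supplies $\Phi_X$ and $\Phi_T$ for every part of $M$ except the outer pieces and their branches. It also supplies $\Phi_T$ for every torus in the core.

Let $Y$ and $Y'$ be outer pieces with the same block, and let $Y^*$ and $Y'^*$ be the merged pieces containing them. For some $e\ge1$, the piece $Y^*$ consists of $e$ copies of $Y$ and $e$ copies of $\overline Y$. The same $e$ applies to $Y'^*$.

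By Lemma A.1, there are units $\lambda,\mu\in\widehat{\mathbb Z}^\times$ such that each boundary map of $Y^*$ has *type* $(\lambda,\mu)$:

$$\Phi_T(h)=\lambda h',\qquad\det\Phi_T=\lambda\mu .\tag{4.2}$$

The exceptional fibers are paired so that

$$p'=p,\qquad\mu q'\equiv\lambda q\pmod p .\tag{4.3}$$

There is one case in which $Y^*$ has no boundary, namely when $M$ is Seifert-fibered and $Y^*=DM$. We then use the classification of Wilkes [17]. It says that closed $\mathbb H^2\times\mathbb R$ manifolds with isomorphic $\widehat\pi$ are homeomorphic or form a Hempel pair. In either case their Seifert invariants differ by a common unit, which is (4.3) with $\mu=1$.

For branches, write $(K,h)\approx(K',h')$ if they are solid tori satisfying (4.3), or if they are congruent with boundary map of type $(\lambda,\mu)$. This relation is preserved when both branches are flipped.

The branches of $Y^*$ are its exceptional fibers and the subtrees attached to it by edges lying on no cycle. The congruence of replicas thus pairs the branches of $Y^*$ with those of $Y'^*$, and paired branches are related by $\approx$.

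Each branch $(K,h)$ of $Y$ occurs $2e$ times in $Y^*$, half of them as $(\overline K,h)$. The same holds for $Y'$. The pairing therefore defines a $2e$-regular bipartite multigraph on the branches of $Y$ and $Y'$. By Hall's theorem it has a perfect matching. After flipping some branches of $Y$, we obtain a bijection with the branches of $Y'$ under which corresponding branches are related by $\approx$.

The exceptional fibers of $Y$ and $Y'$ now satisfy (4.3). Every boundary torus of $Y$ other than the $T_i$ has a prescribed map of type $(\lambda,\mu)$, coming from a branch or from the core. No map is prescribed on the $T_i$, and $Y$ contains at least one of them. Lemma A.2 then gives an isomorphism $\Phi_Y$ inducing all the prescribed maps and respecting the numbering.

Doing this at each outer piece completes a congruence from the flipped manifold to $M'$. This proves Theorem 4.1. ∎

### 4.4 Examples

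**Example I: Connected sums.** Tie either a granny knot or a square knot into one component of a hyperbolic link. The connected-sum piece is outer, and two trefoil complements are branches of it. One flip turns the first complement into the second, so they have the same entanglement in every unitary TQFT. They are not homeomorphic, since the two trefoil pieces have equal handedness in one and opposite handedness in the other. Flips cannot be omitted from the theorem.

**Example II: Seifert links.** Add the axis to the torus-link patterns $(5d,d)$ and $(5d,2d)$, with $d\ge2$. Each complement has one exceptional fiber, with invariant $\pm1/5$ and $\pm2/5$ respectively. They are congruent by Lemma A.2, so they have the same entanglement for every finite gauge group. Flips and homeomorphisms change the invariant only by a sign. Thus (a) need not imply (c) without a hyperbolic piece. This is Hempel's phenomenon [16] in the setting of link states.

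**Example III: Whitehead doubles.** In the iterated Whitehead doubles of the Hopf chain studied in [1], every $T_i$ lies in a hyperbolic piece. There are no outer pieces and hence no flips. For $n\ge3$, entanglement determines each of these complements up to homeomorphism among all link complements in $S^3$.

## 5 Bipartite entanglement

We now keep just one number from each theory: the purity $\operatorname{tr}\rho_A^2$ of a fixed bipartition, or equivalently its second Rényi entropy.

**Theorem 5.1.** *Let $M,M'$ be complements of non-split links, with bipartitions $A|A^c$ and $A'|A'^c$. Suppose their purities agree for every finite gauge group. Then $M$ and $M'$ have the same hyperbolic JSJ pieces, counted with multiplicity, and $M$ is Seifert-fibered if and only if $M'$ is. If $M$ is hyperbolic, there is a homeomorphism $M\to M'$ carrying one bipartition to the other.*

*Proof.* By Lemma 2.1 and (P3), the doubles are congruent. The hyperbolic pieces of $DM$ are two copies of those of $M$, so (P4) gives the first assertion. The second holds because $M$ is Seifert-fibered exactly when $J(DM)$ is a single vertex.

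Suppose $M$ is hyperbolic. Then $DM'$ has two hyperbolic pieces and no others, so $M'$ is hyperbolic. Lemma 2.1 also gives a congruence between $M_{A,2}$ and $M'_{A',2}$. Each consists of four hyperbolic pieces arranged in a cycle. The boundary tori of a piece fall into two groups according to the neighbor they meet, and these groups are the two sides of the bipartition. Applying (P4) to one piece gives the required homeomorphism. ∎

Two-component links need a separate statement. Their state is an operator $R$ between torus Hilbert spaces, and $RR^\dagger$ and $R^\dagger R$ have the same spectrum. Different halves of a single double can therefore have the same entanglement.

**Theorem 5.2.** *For complements of non-split two-component links, the following are equivalent:*

*(i) their purities agree for every finite gauge group;*

*(ii) their doubles are congruent;*

*(iii) their entanglement spectra agree for every finite gauge group.*

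*If one has a hyperbolic piece, these are also equivalent to the doubles being homeomorphic, and to the spectra agreeing in every unitary TQFT.*

*Proof.* Lemma 2.1 and (P3) show that (i) implies (ii), and (iii) clearly implies (i). Assume (ii).

If $r=1$, the proof of Theorem 4.1 used only the congruence of the doubles. It again gives (b), and hence (iii). With a hyperbolic piece it gives (d), and the doubles are homeomorphic by Lemma A.3.

If $r=2$, the graph $J(DM)$ has exactly one cycle, and $M_{A,k}$ is the $k$-fold cover that unwraps it. The congruence lifts to these covers. By (2.2) and (2.3), all the moments $\operatorname{tr}\rho_A^k$ agree, which gives (iii).

With a hyperbolic piece, Lemma A.3 gives a homeomorphism of the doubles, and it too lifts to the covers. Each moment equals $|\mathcal Z(M_{A,k})|/|\mathcal Z(DM)|^k$, which is independent of orientation. The spectra then agree in every unitary TQFT. The converse implications are immediate. ∎

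## 6 Summary

The JSJ decomposition does more than constrain the entanglement of a link-complement state: it can be recovered from that entanglement. Theorems 2.2, 4.1 and 5.2 classify links in $S^3$ by the local-unitary classes of their states in finite gauge theories. For non-split links with at least three components and a hyperbolic piece, the only information lost is the overall orientation and the orientations of the branches of outer pieces.

The results concern the family of all finite gauge groups, and give no bound on the size of a group that distinguishes two given links. They make no corresponding claim about one fixed theory or about $SU(2)$ Chern–Simons theory. For graph manifolds the classification is complete for finite gauge groups, but we have not decided whether other TQFTs separate all pairs such as those of Example II.

## A Profinite isomorphisms of Seifert-fibered pieces

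The analysis in this appendix is due in substance to Wilkes [17, 18] and Xu [19]. We give proofs in the form needed above, where the maps on individual tori must be controlled.

Let $X$ be an oriented Seifert-fibered manifold with nonempty boundary, over an orientable base of negative orbifold Euler characteristic. Its fundamental group is

$$\Big\langle h,a_j,s_T,u_l,v_l\ \Big|\ h\text{ central},\ \ a_j^{p_j}h^{q_j}=1,\ \ \prod_ja_j\prod_Ts_T\prod_l[u_l,v_l]=1\Big\rangle ,$$

where $(s_T,h)$ is an oriented basis of the boundary torus $T$. Let $X'$ be another such manifold.

**Lemma A.1.** *If $X$ and $X'$ are congruent, their bases are isomorphic. There are units $\lambda,\mu$ and elements $\kappa_T,\nu_j\in\widehat{\mathbb Z}$ such that, after pairing the exceptional fibers,*

$$\Phi_T(h)=\lambda h',\qquad\Phi_T(s_T)=\mu s_T'+\kappa_Th',\qquad p_j'=p_j,\qquad p_j\nu_j=\mu q_j'-\lambda q_j,\tag{A.1}$$

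$$\sum_T\kappa_T+\sum_j\nu_j=0 .\tag{A.2}$$

*Proof.* The base group $B=\pi_1X/\langle h\rangle$ is a nontrivial free product of cyclic groups. Its completion has trivial center, and its maximal finite subgroups are the conjugates of the groups $\langle a_j\rangle$ [23, Section 9.1].

The center of $\widehat\pi(X)$ is therefore the copy of $\widehat{\mathbb Z}$ generated by $h$. So $\Phi_X(h)=h'^\lambda$ for a unit $\lambda$. The induced isomorphism $\widehat B\to\widehat B'$ pairs the cone points, preserving their orders. It sends $a_j$ to a conjugate of $a_j'^{\mu_j}$ and $s_T$ to a conjugate of $s_T'^{\mu_T}$. The rank of the abelianization shows that the genera agree.

In $H_1(B')\otimes\widehat{\mathbb Z}$ we obtain

$$\sum_j\mu_ja_j'+\sum_T\mu_Ts_T'=0 .$$

The only relations in this group are generated by $p_ja_j'=0$ and $\sum a_j'+\sum s_T'=0$. Hence all the $\mu_T$ equal one unit $\mu$, and $\mu_j\equiv\mu\pmod{p_j}$.

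Thus $\Phi_X(a_j)$ is conjugate to $a_j'^{\mu}h'^{\nu_j}$ for some $\nu_j$. Raising this to the power $p_j$ gives the last equation of (A.1). Finally, apply $\Phi_X$ to the relation $\sum a_j+\sum s_T=0$ in $H_1(X)\otimes\widehat{\mathbb Z}$. Since $h'$ has infinite order in $H_1(X')$, we obtain (A.2). ∎

**Lemma A.2.** *Suppose the bases are isomorphic, their boundary circles and cone points are paired, and we are given data satisfying (A.1) and (A.2).*

*(i) If the bases are planar, the maps $\Phi_T$ are induced by a congruence.*

*(ii) If $\lambda,\mu\in\{\pm1\}$ and all the $\kappa_T$ are integers, they are induced by a homeomorphism.*

*If no map is prescribed on some boundary torus, (A.2) can be met by choosing $\kappa_T$ there. In case (ii) this choice is an integer.*

*Proof.* Remove neighborhoods of the exceptional fibers, leaving $F\times S^1$, and identify the two surfaces $F$ according to the pairing. Let $x_i$ denote the boundary generators $a_j,s_T$, and let $\kappa_i$ denote the corresponding $\nu_j,\kappa_T$.

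For (i), the group $\widehat\pi(F)$ has an automorphism $\alpha$ sending every $x_i$ to a conjugate of $x_i^\mu$. This is the branch cycle argument [24]. The absolute Galois group of $\mathbb Q$ acts in this way on the étale fundamental group of the projective line minus rational points, and its cyclotomic character takes every value in $\widehat{\mathbb Z}^\times$.

By (A.2), the assignments

$$x_i\mapsto\alpha(x_i)h'^{\kappa_i},\qquad h\mapsto h'^\lambda$$

define an isomorphism of the completed product groups. By (A.1), it sends $a_j^{p_j}h^{q_j}$ to a conjugate of $(a_j'^{p_j}h'^{q_j'})^\mu$. Since $\mu$ is a unit, it descends to the required isomorphism.

For (ii), the $\nu_j$ are integers because $\widehat{\mathbb Z}\cap\mathbb Q=\mathbb Z$. Take a homeomorphism of $F$ of degree $\mu$ preserving each boundary circle, and a homeomorphism of $S^1$ of degree $\lambda$. Twist their product by a map $F\to S^1$ with boundary degrees $\kappa_i$, which exists by (A.2). By (A.1), the result preserves the meridians of the removed solid tori, so it extends over them. ∎

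**Lemma A.3.** *Consider two congruent manifolds whose Seifert-fibered pieces are as above. If they have a hyperbolic piece, they are homeomorphic, preserving the numbering of the boundary.*

*Proof.* Call $\Phi_T$ *integral* if it maps $H_1(T)$ onto $H_1(T')$. A matrix in $GL_2(\widehat{\mathbb Z})$ with rational entries is integral.

For a hyperbolic piece, (P4) provides an isometry inducing $\Phi_X$ up to conjugation. The closures of the cusp subgroups form a malnormal family [15, Lemma 4.5]. Hence this isometry induces exactly the maps $\Phi_T$, and they are integral.

Suppose a Seifert-fibered piece has one integral boundary map. Then its $\lambda$ and $\mu$ are $\pm1$. Let $T$ be any other JSJ torus of this piece. If the piece across $T$ is hyperbolic, $\Phi_T$ is integral. Otherwise let $h_2$ be the fiber of that piece, with $\Phi_T(h_2)=\lambda_2h_2'$. Intersection numbers on $T$ satisfy

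$$\lambda\lambda_2\,(h'\cdot h_2')=\det\Phi_T\,(h\cdot h_2)=\pm(h\cdot h_2).$$

Both intersection numbers are nonzero integers, since fibers do not match across a JSJ torus. So $\lambda_2$ is a rational unit, and equals $\pm1$. The map $\Phi_T$ is then rational on a basis of $H_1(T;\mathbb Q)$, hence integral.

The JSJ graph is connected, so every JSJ torus has an integral map. By Lemma A.2(ii), each Seifert-fibered piece admits a homeomorphism inducing these maps. The homeomorphisms of adjacent pieces agree on $H_1$ of their common torus. They therefore agree there up to isotopy and can be glued. ∎

## B Locating the core when there are at least three blocks

We finish the proof of Lemma 4.3 for the replica (4.1). Let $\Omega$ be the union of the cycles in its JSJ graph, and define $\Omega'$ likewise. Then $f$ restricts to an isometry $\Omega\to\Omega'$.

The graph $\Omega$ has two *central* copies of $\tau_0$, coming from $\langle\psi|$ and $|\psi\rangle$. They are joined by $r$ strings, and the $I$-th string is a row of $t^I$ beads. Each bead represents one factor $\rho_I$ and consists of two copies of $\tau_0$ identified at all mirrors except $m_I$. Consecutive beads share a single point, a copy of $m_I$. The string meets each central copy only at $m_I$. The distance across one bead is a constant $\delta_I>0$.

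**The central copy.** Collapse each bead to an interval and each central copy to a point. This changes distances by an amount bounded independently of $t$. The result is a graph with two vertices joined by $r\ge3$ edges, of lengths $\delta_It^I$.

For large $t$, the only places where three long strands meet are the two central copies. The strands have lengths of different orders. Thus $f$ carries a central copy $C$ to within bounded distance of a central copy $C'$. It also carries the $I$-th string to within bounded distance of the $I$-th string.

Choose a point $y_I$ on the $I$-th string at distance approximately $\sqrt t$ from $C$. Then $f(y_I)$ lies on the $I$-th string of $\Omega'$, at distance approximately $\sqrt t$ from $C'$.

**The branch points.** For distinct $I,J,K$, the function

$$d(\,\cdot\,,y_I)+d(\,\cdot\,,y_J)+d(\,\cdot\,,y_K)$$

has a unique minimum on $\Omega$. It lies at the median of $m_I,m_J,m_K$ in the tree $C$. Indeed, moving a distance $s$ into a string lowers at most one term, by at most $s$, and raises the other two by $s$. Points farther away than order $\sqrt t$ give larger values.

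With $I$ fixed, let $b_I$ be the median nearest to $y_I$. It is the point nearest to $m_I$ in the subtree of $C$ spanned by the other mirrors. This description uses only distances, so $f(b_I)=b_I'$.

**The mirrors.** Work in the ball of radius $2\sqrt t$ about $b_I$. Count the edges at $b_I$ from which $y_I$ can be reached without returning to $b_I$.

If $m_I=b_I$, there are at least two. In this case $m_I$ is an interior point of $\tau_0$, and each direction from it leads to another mirror. Each direction therefore gives a route across the first bead.

If $m_I\ne b_I$, there is exactly one. It starts an unbranched arc that passes through $m_I$ and ends at the copy of $b_I$ in the first bead. At least three edges meet at that endpoint, because $r\ge3$. The mirror $m_I$ is the midpoint of this maximal arc.

In either case, $m_I$ is determined by $b_I$, $y_I$ and the metric. Hence $f(m_I)=m_I'$ for every $I$. For large $t$, the central copy is the union of the geodesics between its mirrors. Therefore $f(C)=C'$, as required. ∎
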